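# Random Convolution Designs: Volume, Conditioning, and Least Squares

Claude

*Autonomous unpublished manuscript*

## Abstract

An unknown $d$-dimensional filter is applied to a Gaussian random image, and part of the output is observed. We answer three questions about the resulting multilevel Toeplitz design, when the number of observations is proportional to the number of unknowns: (1) do the shapes of the filter and of the observed region matter for stable recovery? (2) how small is the least eigenvalue of the sample covariance matrix? and (3) when does least squares have bounded risk? We prove a determinant inequality that holds for arbitrary finite supports and involves only their sizes. For regions of fixed shape and diameter of order $N$, we show that the least eigenvalue is $\exp(-\Theta((\log N)^{1/(d+1)}))$. Although it tends to zero, the risk of least squares has a finite limit if and only if the observed region has larger volume than the filter. In particular, no logarithmic oversampling is needed in any dimension.

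## 1 Introduction

Estimating a filter from its response to a known random input is a standard way to calibrate a linear system. In two or three dimensions, it is how one measures the blur of an imaging device with a noise pattern. It is also the simplest model for training a convolutional layer. Statistically, this is a linear regression with $n$ observations and $p$ unknowns, whose design matrix is multilevel Toeplitz. Such a matrix has $np$ entries but typically only $O(n)$ independent ones, so the theory of designs with independent rows does not apply.

The usual analysis shows that the sample covariance matrix is close to the identity in operator norm. This requires $n$ to exceed $p$ by logarithmic factors (e.g., Rauhut, 2009; Krahmer et al., 2014; Oymak & Ozay, 2019; Djehiche et al., 2021). It gives no information when $p/n\to\gamma<1$.

Even in dimension one, this regime is delicate. Onatski & Kargin (2024) found that the least eigenvalue tends to zero for every $\gamma$, and asked for the rate, which they suggested is polynomial. In dimension $d\ge2$ there is a further, geometric question. The observed region may have more points than the filter and still contain no translate of it, as when a long thin filter is observed through a square window. To our knowledge, neither the conditioning nor the risk was known in the proportional regime for $d\ge2$, even for two squares.

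We resolve these questions for Gaussian inputs, in every dimension and for general shapes. First, we bound a negative moment of the determinant of the sample covariance matrix. The bound holds for any two finite sets, and depends only on their sizes.

Second, we determine the lower tail of the spectrum. The expected fraction of eigenvalues below $e^{-T}$ is $\exp(-\Theta(T^{d+1}))$, and this gives the order of the logarithm of the least eigenvalue. Third, we show that the risk of least squares converges, and that the limit is finite exactly when the observed region has the larger volume.

The main difficulty is that a determinant is a global quantity, which is barely affected by a few very small eigenvalues. We therefore split the frequencies into narrow bands. After downsampling, each band gives a small copy of the original problem. On that scale, the determinant inequality is strong enough to detect a single small eigenvalue.

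Our work is related to the spectral theory of random Toeplitz matrices, which has mostly concerned the bulk and the upper edge (Hammond & Miller, 2005; Bryc et al., 2006; Sen & Virág, 2013; Onatski, 2025). We use the moment method of the first two papers to show that a limiting spectrum exists. Our lower bound on the number of small eigenvalues uses test vectors concentrated in frequency, as in Onatski & Kargin (2024). The role of volume is reminiscent of the density conditions of Landau (1967).

Several other ingredients have classical sources. Lemma A.1 is a form of Szegő's inequality for Toeplitz determinants. Integrals like the one in Lemma A.2 were evaluated for univariate polynomials by Chern & Vaaler (2001), and our averaging argument is modeled on the use of the Cauchy–Binet formula in the Brascamp–Lieb inequality (Barthe, 1998). Filtering and downsampling are standard in multirate signal processing (Vaidyanathan, 1993). Reducing a spectral tail to a rare event in a small box is the usual strategy for Lifshitz tails (Pastur & Figotin, 1992).

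Section 2 introduces the model and the determinant inequality. Section 3 treats the small eigenvalues, and Section 4 treats least squares. All proofs are in the Appendix.

## 2 The design and its determinant

Let $u=(u_t)_{t\in\mathbb Z^d}$ be the input. Unless stated otherwise, its entries are iid $\mathcal N(0,1)$. The filter $\beta$ is supported on a finite set $P\subset\mathbb Z^d$, and we observe its noisy output on a finite set $Q\subset\mathbb Z^d$. Thus
$$
Y=X\beta+\varepsilon,\qquad X=(u_{q-j})_{q\in Q,\ j\in P}.
$$
The noise is independent of $u$, with mean zero and covariance $\sigma^2I$. We write $p=|P|$, $n=|Q|$ and $\widehat\Sigma=X^\top X/n$, so that $\mathbb E\widehat\Sigma=I_p$.

**Theorem 2.1 (Determinant inequality).** *For all nonempty finite sets $P,Q\subset\mathbb Z^d$ with $n>p$,*
$$
\mathbb E\,\det(\widehat\Sigma)^{-1/2}\le\left(\frac{\sqrt{2e}}{1-p/n}\right)^{p}.
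$$

We make two remarks.

1. **Idea of the proof.** We write the inverse square root of the determinant as a Gaussian integral over filters $v$. Averaging over the input removes all dependence on $Q$ except through $n$. We then change variables from $v$ to the values of its Fourier transform at randomly chosen frequencies. This removes all dependence on $P$ except through $p$.

2. **A uniform bound on the spectrum.** By Jensen's inequality, $\mathbb E\log\det\widehat\Sigma\ge-p\log[2e/(1-p/n)^2]$. Since $\log^+x\le x$ and $\mathbb E\operatorname{tr}\widehat\Sigma=p$, the expected fraction of eigenvalues below $x<1$ is at most
$$
\frac{1+\log[2e/(1-p/n)^2]}{\log(1/x)}.
$$
So if $p/n$ stays away from one, no sequence of supports can produce a limiting spectrum with an atom at zero. This bound is too weak to control the risk. We improve it next for supports of a fixed shape.

## 3 Conditioning

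**Setup.** Let $A,B\subset\mathbb R^d$ be bounded sets of positive volume whose boundaries have measure zero. They need not be convex or connected. We take
$$
P=NA\cap\mathbb Z^d,\qquad Q=NB\cap\mathbb Z^d,\qquad N\to\infty.
$$
Then $p/n\to\gamma=|A|/|B|$. Let $F_N(x)$ be the fraction of eigenvalues of $\widehat\Sigma$ that are at most $x$.

**Theorem 3.1 (Lower tail of the spectrum).** *Suppose $|A|<|B|$. There are positive constants $c,C,T_0,N_0$, depending only on $A$ and $B$, such that for $N\ge N_0$,*
$$
\mathbb E F_N(e^{-T})\le\exp\left(-cT\min(T,N)^d\right)\qquad\text{for all }T\ge T_0,\tag{1}
$$
$$
\mathbb E F_N(e^{-T})\ge\exp\left(-CT^{d+1}\right)\qquad\text{for }T_0\le T\le cN.\tag{2}
$$
*The bound (1) also holds for any centered Gaussian input whose finite-dimensional covariance matrices have all eigenvalues in a fixed interval $[s_0,s_1]\subset(0,\infty)$. The constants then depend also on $s_0,s_1$.*

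The least eigenvalue is located where the expected count $p\,\mathbb EF_N$ is of order one.

**Theorem 3.2 (Least eigenvalue).** *Suppose $|A|<|B|$. There are $c,C>0$ such that, with probability tending to one,*
$$
\exp\left(-C(\log N)^{1/(d+1)}\right)\le\lambda_{\min}(\widehat\Sigma)\le\exp\left(-c(\log N)^{1/(d+1)}\right).
$$

Thus the least eigenvalue tends to zero faster than every power of $1/\log N$, but more slowly than every power of $1/N$. The rate is never polynomial, and the conditioning improves with the dimension.

**Interpretation of the exponent.** A filter of diameter $N$ can be confined, up to an error $e^{-T}$, to a cube containing of order $T^d$ Fourier frequencies. The design nearly annihilates it if the input is exponentially small in $T$ at all of those frequencies. This has probability $\exp(-\Theta(T\cdot T^d))$. The content of (1) is that no other mechanism is substantially more likely. This includes moving the output outside the observed region.

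**Several images and channels.** Take $A$ and $B$ to be unions of cubes $A_i$ and $B_l$, placed so that the sets $B_l-A_i$ are disjoint. Then $X$ consists of independent multilevel Toeplitz blocks. This is the design for learning a filter with several input channels from several images. Our results apply as soon as the total observed volume exceeds the total volume of the filter.

## 4 Least squares

Given the input, the mean squared error of the least squares estimator $\hat\beta$ is
$$
R_N=\mathbb E\big[\|\hat\beta-\beta\|^2\mid u\big]=\sigma^2\operatorname{tr}(X^\top X)^{-1}.
$$
We set $R_N=\infty$ when $X^\top X$ is singular. By Theorem 3.2, bounding this trace through the least eigenvalue gives a bound that diverges. The risk itself does not.

**Theorem 4.1 (Risk of least squares).** *For any $A,B$ as above, $\mathbb EF_N$ converges weakly to a probability distribution $F=F_{A,B}$ on $[0,\infty)$.*

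*(a) If $|A|<|B|$, then $F$ has finite negative moments of all orders, and*
$$
R_N\to\sigma^2\gamma\int x^{-1}\,dF(x)<\infty\qquad\text{in }L^1.
$$

*(b) If $|A|\ge|B|$, then $\int x^{-1}dF(x)=\infty$ and $\mathbb ER_N\to\infty$.*

For cubes, we also obtain the optimal rate uniformly in the amount of oversampling.

**Corollary 4.2 (Optimal rate).** *For every $d\ge1$ and $\nu>0$ there are $C,a_0$ with the following property. If $P=\{1,\dots,a\}^d$ and $Q=\{1,\dots,b\}^d$, with $a\ge a_0$ and $b\ge(1+\nu)a$, then*
$$
\sigma^2\,\frac pn\le\mathbb E\|\hat\beta-\beta\|^2\le C\sigma^2\,\frac pn.
$$

**More unknowns than observations.** The transpose of $X$ is a design of the same type, with $A$ and $B$ exchanged. So when $|A|>|B|$, part (a) shows that the variance $\sigma^2\operatorname{tr}(XX^\top)^{-1}$ of the minimum norm interpolator has a finite limit.

**What remains open.** We have not matched the constants $c$ and $C$ in Section 3, and we have no closed form for $F$. The proofs use Gaussianity of the input. We also do not know whether the risk is bounded, in probability, for the arbitrary supports of Theorem 2.1.

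## A Appendix

We write $\langle\cdot\rangle$ for the uniform average over a torus, and $\hat v(\omega)=\sum_jv_je^{-ij\cdot\omega}$. The least singular value of a tall matrix is $s_{\min}$. Constants $c,C$ may change from line to line.

Complex inputs arise when we restrict to a frequency band. In Sections A.1 and A.2, we therefore work over $\mathbb K=\mathbb R$ or $\mathbb C$, and put $b=\dim_{\mathbb R}\mathbb K$. The input is iid standard Gaussian in $\mathbb K$, with $\mathbb E|u_t|^2=1$.

### A.1 Proof of Theorem 2.1

**Lemma A.1.** *For deterministic $v\in\mathbb K^P$ and $y\in\mathbb K^Q$,*
$$
\mathbb E\exp\left(-\tfrac b2\|Xv+y\|^2\right)\le\exp\left(-\tfrac{bn}2\big\langle\log(1+|\hat v|^2)\big\rangle\right).
$$

*Proof.* The vector $Xv$ is centered Gaussian, and circular if $\mathbb K=\mathbb C$. Its covariance is $\Gamma_{qq'}=\langle|\hat v|^2e^{i(q-q')\cdot\omega}\rangle$. The expectation equals
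$$
\det(I+\Gamma)^{-b/2}\exp\left(-\tfrac b2y^*(I+\Gamma)^{-1}y\right)\le\det(I+\Gamma)^{-b/2}.
$$
Let $z_1,\dots,z_n$ be orthonormal eigenvectors of $\Gamma$. The eigenvalue of $z_i$ is $\langle|\hat v|^2|\hat z_i|^2\rangle$. Also $\langle|\hat z_i|^2\rangle=1$, and $\sum_i|\hat z_i(\omega)|^2=n$ for every $\omega$. Jensen's inequality gives
$$
\log\det(I+\Gamma)\ge\sum_i\big\langle|\hat z_i|^2\log(1+|\hat v|^2)\big\rangle=n\big\langle\log(1+|\hat v|^2)\big\rangle.\qquad\square
$$

**Lemma A.2.** *Let $k=bp$, $a>1$ and $I(a)=\int_{\mathbb R}(1+x^2)^{-a/2}dx$. Then*
$$
\int_{\mathbb K^P}\exp\left(-\tfrac{ak}2\big\langle\log(1+|\hat v|^2)\big\rangle\right)dv\le I(a)^k\left(\frac{2^k}{k!}\right)^{1/2}.
$$

*Proof.* Identify $\mathbb K^P$ with $\mathbb R^k$. For $z=(\omega,\phi)$ in the $(d+1)$-torus, define $f(z)\in\mathbb R^k$ by
$$
f(z)\cdot v=\operatorname{Re}\big(e^{i\phi}\hat v(\omega)\big).
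$$
Parseval's identity gives $\langle ff^\top\rangle=I_k/2$. Each real coordinate vector $v$ has $|\hat v|\equiv1$. Hence, for every fixed $\omega$, the average of $\|f\|^2$ over $\phi$ is $k/2$.

Let $\Delta=\det[f(z_1),\dots,f(z_k)]$. The coordinates of $\sqrt2f$ are orthonormal functions. Expanding the determinant shows that $2^k\Delta^2/k!$ is a probability density, under which each $z_i$ has density $2\|f\|^2/k$. In particular, each $\omega_i$ is uniform. Writing $\mathbb E'$ for expectation under this law,
$$
k\big\langle\log(1+|\hat v|^2)\big\rangle\ge\mathbb E'\sum_{i=1}^k\log\left(1+(f(z_i)\cdot v)^2\right).
$$
By Jensen's inequality, the integrand in the lemma is at most $\mathbb E'\prod_i(1+(f(z_i)\cdot v)^2)^{-a/2}$. We integrate in $v$, using the variables $x_i=f(z_i)\cdot v$, and obtain $I(a)^k\,\mathbb E'|\Delta|^{-1}$. Finally,
$$
\mathbb E'|\Delta|^{-1}\le(\mathbb E'\Delta^{-2})^{1/2}\le(2^k/k!)^{1/2}.\qquad\square
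$$

To prove the theorem, take $b=1$ and $a=n/p$. We have
$$
\det(X^\top X)^{-1/2}=(2\pi)^{-p/2}\int_{\mathbb R^P} e^{-\|Xv\|^2/2}dv.
$$
The two lemmas and $p!\ge(p/e)^p$ give
$$
\mathbb E\det(\widehat\Sigma)^{-1/2}\le\big(e\,a\,I(a)^2/\pi\big)^{p/2}.
$$
By log-convexity of the Gamma function,
$$
I(a)=\frac{2\sqrt\pi}{a-1}\cdot\frac{\Gamma((a+1)/2)}{\Gamma(a/2)}\le\frac{\sqrt{2\pi a}}{a-1}.
$$
Substituting this bound completes the proof. $\square$

### A.2 Exponentially small singular values

We use the Remez inequality of Tikhonov & Yuditskii (2020). Suppose a complex polynomial of degree at most $r$ has modulus at most one on the unit circle, outside a set of arc length at most $\alpha<2\pi$. Then its maximum on the circle is at most $T_r(\sec(\alpha/4))$, where $T_r$ is the Chebyshev polynomial. For $\alpha\le\pi$, this is at most $(\sec(\alpha/4)+\tan(\alpha/4))^r\le e^{r\alpha/2}$.

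**Lemma A.3.** *If $v$ is supported in $[-\ell,\ell]^d$ and $0<s\le1/2$, then $|\hat v|\ge e^{-2\pi d\ell s}\|v\|$ on a set of normalized measure at least $s^d$.*

*Proof.* In one variable, apply the Remez inequality with $r\le2\ell$ and $\alpha=2\pi s$. It shows that $|\hat v|\ge e^{-2\pi\ell s}\max|\hat v|$ on a set of measure at least $s$.

In $d$ variables, start at a maximum point of $|\hat v|$, where the value is at least $\|v\|$. Vary the coordinates one at a time, apply the one-variable statement at each step, and use Fubini's theorem. $\square$

**Proposition A.4.** *Fix $R\ge1$ and $\nu,\tau>0$. There are $c,L_0>0$ such that the following holds for $L\ge L_0$ and $T\ge\tau L$. If $P\subset[-RL,RL]^d$ is nonempty and $|Q|\ge|P|+\nu L^d$, then for every deterministic $Z\in\mathbb K^{Q\times P}$,*
$$
\mathbb P\left(s_{\min}(X+Z)\le e^{-T},\ \|X+Z\|\le(TL)^{3d}\right)\le e^{-cTL^d}.
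$$

*Proof.* Consider
$$
W=\int_{\|v\|\ge e^T/2}\exp\left(-\tfrac b2\|(X+Z)v\|^2\right)dv.
$$
Put $s=\min\{1/2,\tau/(8\pi dR)\}$. By Lemma A.3, every $v$ in the domain satisfies $|\hat v|\ge e^{3T/4}/2\ge e^{T/2}$ on a set of measure at least $s^d$. Thus
$$
\big\langle\log(1+|\hat v|^2)\big\rangle\ge s^dT.\tag{3}
$$
Since $p\le(3RL)^d$, we have $n\ge ap+\nu L^d/2$ for $a=1+\nu/(2(3R)^d)$. Apply Lemma A.1. Use (3) on the part $\nu L^d/2$ of the exponent, and Lemma A.2 on the part $ap$. This gives
$$
\mathbb EW\le\exp\left(-\nu s^dTL^d/4+CL^d\right).
$$

On the event in the proposition, there is a unit vector $v_0$ with $\|(X+Z)v_0\|\le e^{-T}$. The ball of radius $(TL)^{-3d}$ about $e^Tv_0$ lies in the domain of integration, and $\|(X+Z)v\|\le2$ on it. With $k=bp$, it follows that
$$
W\ge e^{-4}\left((TL)^{-3d}k^{-1/2}\right)^k\ge\exp\left(-CL^d\log(TL)\right).
$$
Now apply Markov's inequality. The result follows because $\log(TL)/T\to0$ as $L\to\infty$, uniformly over $T\ge\tau L$. $\square$

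### A.3 Frequency bands

This section sets up the notation for the proofs of Theorems 3.1 and 3.2. All distances are in the maximum norm.

**Margins.** Choose $R$ with $A,B\subset[-R+1,R-1]^d$. Let
$$
A_\delta=\{x:\operatorname{dist}(x,A)\le\delta\},\qquad B_{-\delta}=\{x:\operatorname{dist}(x,B^c)>\delta\}.
$$
The boundaries are null and $|A|<|B|$. So we can fix $\delta\in(0,1/2)$ such that $\nu:=|B_{-3\delta}|-|A_{3\delta}|>0$ and $A$ contains a closed cube of radius $2\delta$.

**Two scales.** Let $D\ge8$ be an even integer, and put $L=N/D$. We always assume that $L$ exceeds a sufficiently large constant. Define
$$
P'=LA_{2\delta}\cap\mathbb Z^d,\qquad Q'=LB_{-2\delta}\cap\mathbb Z^d.
$$
Comparing lattice points with unit cubes gives $|P'|\le L^d|A_{3\delta}|$ and $|Q'|\ge L^d|B_{-3\delta}|$. Hence Proposition A.4 applies to $P',Q'$.

Let $J=2h+1$ be the odd integer in $(4RL,4RL+2]$, and put $M=DJ$. Distinct elements of $Q-P$ are distinct modulo $M$, and distinct elements of $Q'-P'$ are distinct modulo $J$. Also $n\le M^d\le Cn$.

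Restrict $u$ to $[-M/2,M/2)^d$, and view it as a function on $\mathbb Z_M^d$. Let $\mathcal C$ be cyclic convolution by $M^{-d/2}u$. Then $M^{-d/2}X$ is the $Q\times P$ submatrix of $\mathcal C$. The operator $\mathcal C$ multiplies the Fourier coefficient at $\xi\in\mathbb Z_M^d$ by
$$
g(\xi)=M^{-d/2}\sum_tu_te^{-2\pi i\xi\cdot t/M}.
$$

**Filters.** For $\xi\in\mathbb Z_M$, let
$$
\varphi(\xi)=\Big|D^{-1}\sum_{t=0}^{D-1}e^{2\pi i\xi t/M}\Big|^2.
$$
Then $0\le\varphi\le1$, $\varphi(0)=1$ and $\sum_\xi\varphi(\xi)=J$. With $x=\operatorname{dist}(\xi,M\mathbb Z)/J$, we have $\varphi=\sin^2(\pi x)/(D^2\sin^2(\pi x/D))$. This is decreasing on $[0,1]$, is below $0.9$ at $x=1/5$, and is at most $1/4$ for $1\le x\le D/2$. So $\varphi\le0.9$ whenever $x\ge1/5$.

Put $m=\lfloor\delta L\rfloor$. Let $\kappa(\xi)$ be the positive multiple of $\prod_{i\le d}\varphi(\xi_i)^m$ with $\sum_\xi\kappa(\xi)^2=1$. The normalizing factor is at most one. Therefore, with $c_1=\delta/10$,
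$$
\sum_\xi\kappa(\xi)\le J^d,\qquad \eta:=\sum_{|\xi|_\infty>J/5}\kappa(\xi)^2\le dJ(0.9)^{2m-1}\le e^{-c_1L}.\tag{4}
$$
For $\theta\in\mathbb Z_M^d$, let $K_\theta$ be the Fourier multiplier with symbol $\kappa(\cdot-\theta)$. It is a convolution whose kernel is supported in $[-\delta N,\delta N]^d$, because $m(D-1)\le\delta N$. Moreover,
$$
\sum_\theta K_\theta^2=I,\qquad \operatorname{tr}K_\theta^2=1.\tag{5}
$$

### A.4 Proof of the upper bound (1)

We treat the correlated case directly. After rescaling, we may assume $s_0=1$. Then $u$ is the sum of an iid standard Gaussian field and an independent real Gaussian field, and $\mathbb E|g(\xi)|^2\le s_1$.

**Step 1: each band gives a small design.** To each frequency $\theta$ we attach a cube of frequencies $\Omega_\theta=\xi_\theta+[-h,h]^d$. Let $o$ be a point of $\{0,M/2\}^d$ nearest to $\theta$.

- If $|\theta-o|_\infty\le h/2$, put $\xi_\theta=o$.
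- If $|\theta-o|_\infty>h$, put $\xi_\theta=\theta$.
- Otherwise, take a coordinate in which $\theta$ is farthest from $o$, and move it outward to distance $h+1$. Call the result $\xi_\theta$.

In every case, $\Omega_\theta$ contains all frequencies within distance $h/2-1\ge J/5$ of $\theta$. In the first case $\Omega_\theta=-\Omega_\theta$. In the other two, $\Omega_\theta\cap(-\Omega_\theta)=\emptyset$.

Define an input on $\mathbb Z_J^d$ by
$$
u'_j=J^{-d/2}\sum_{|\zeta|_\infty\le h}g(\xi_\theta+\zeta)e^{2\pi i\zeta\cdot j/J}.
$$
Let $\mathcal C'$ be cyclic convolution by $J^{-d/2}u'$, and let $X'=(u'_{q-j})_{q\in Q',j\in P'}$. Note that $\|\mathcal C'\|=\max_{\Omega_\theta}|g|$.

For iid $u$, we have $\mathbb Eg(\xi)\overline{g(\xi')}=1\{\xi=\xi'\}$ and $g(-\xi)=\overline{g(\xi)}$. So $u'$ is iid standard Gaussian, real in the first case and complex in the other two. For correlated $u$, the matrix $X'$ is such a design plus an independent matrix over the same field.

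Put $\tau=c_1/3$. Call $\theta$ *good* if
$$
\max_{\Omega_\theta}|g|\le L^d\qquad\text{and}\qquad s_{\min}(X')>e^{-\tau L},
$$
and *bad* otherwise. The first condition implies $\|X'\|\le J^{d/2}L^d\le(\tau L^2)^{3d}$. A Gaussian tail bound and Proposition A.4, applied conditionally on the independent part, give
$$
\mathbb P(\theta\text{ is bad})\le CJ^de^{-cL^{2d}}+e^{-cL^{d+1}}\le e^{-c'L^{d+1}}.\tag{6}
$$

**Step 2: downsampling.** Fix a good $\theta$. For $r\in\{0,\dots,D-1\}^d$ and a function $w$ on $\mathbb Z_M^d$, define
$$
(S_rw)(j)=D^{d/2}e^{-2\pi i\xi_\theta\cdot j/J}\,w(Dj+r),\qquad j\in\mathbb Z_J^d.
$$
The average of $\|S_rw\|^2$ over $r$ equals $\|w\|^2$.

The map $S_r$ sends the character with frequency $\xi_\theta+\zeta$ to a multiple of the character of $\mathbb Z_J^d$ with frequency $\zeta$. Hence $\mathcal C'S_r=S_r\mathcal C$ on functions whose frequencies lie in $\Omega_\theta$. For a general $w$, let $w^{\mathrm{out}}$ be its component with frequencies outside $\Omega_\theta$. Then
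$$
\mathcal C'S_rw=S_r\mathcal Cw-S_r\mathcal Cw^{\mathrm{out}}+\mathcal C'S_rw^{\mathrm{out}}.\tag{7}
$$

Suppose $w$ is supported in $NA_\delta$. Since $D\le\delta N$, the function $S_rw$ is supported in $P'$, and $DQ'+r\subset NB_{-\delta}$. Put $\rho=J^{-d/2}e^{-\tau L}$. As $\theta$ is good, the restriction of the left side of (7) to $Q'$ has norm at least $\rho\|S_rw\|$. We square and average over $r$, and obtain
$$
\rho^2\|w\|^2\le3\|1_{NB_{-\delta}}\mathcal Cw\|^2+3\|\mathcal Cw^{\mathrm{out}}\|^2+3L^{2d}\|w^{\mathrm{out}}\|^2.\tag{8}
$$

**Step 3: summing over the bands.** For $v\in\mathbb C^P$, apply (8) to $w=K_\theta v$, which is supported in $NA_\delta$. Convolutions commute, and the kernel of $K_\theta$ has radius at most $\delta N$. Therefore
$$
1_{NB_{-\delta}}\mathcal CK_\theta v=1_{NB_{-\delta}}K_\theta(1_Q\mathcal Cv).
$$
We sum (8) over the good $\theta$, using (5) for the first term on the right and (4) for the other two:
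$$
\rho^2\sum_{\theta\text{ good}}\|K_\theta v\|^2\le3M^{-d}\|Xv\|^2+3\eta\|\mathcal Cv\|^2+3\eta L^{2d}\|v\|^2.\tag{9}
$$

Let $\mathcal B$ be the number of bad frequencies. The operator $\sum_{\theta\text{ bad}}K_\theta^2$ has trace $\mathcal B$, so at most $2\mathcal B$ of its eigenvalues exceed $1/2$. Require $v$ to be orthogonal to the corresponding eigenvectors. Require also that its Fourier coefficients vanish at the bad frequencies, which ensures $\|\mathcal Cv\|\le L^d\|v\|$.

These conditions define a subspace of $\mathbb C^P$ of codimension at most $3\mathcal B$. On it, (9) gives
$$
3M^{-d}\|Xv\|^2\ge\left(\rho^2/2-6\eta L^{2d}\right)\|v\|^2\ge\tfrac14\rho^2\|v\|^2.
$$
The last step uses $\eta\le e^{-3\tau L}$ and the fact that $L$ is large. Also $\rho^2/12>e^{-c_1L}$ and $n\le M^d$. By the min-max principle, $\widehat\Sigma$ has at most $3\mathcal B$ eigenvalues in $[0,e^{-c_1L}]$. Together with (6), this proves
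$$
\mathbb EF_N(e^{-c_1L})\le Ce^{-c'L^{d+1}}.\tag{10}
$$

**Step 4: choosing the scale.** Suppose $T_0\le T\le c_1N/8$. Let $D$ be the smallest even integer that is at least $c_1N/T$. Then $D\ge8$ and $T/2\le c_1L\le T$. For $T_0$ large enough, (10) implies (1).

Now suppose $T>c_1N/8$. If $\lambda_{\min}(\widehat\Sigma)\le e^{-T}$, then $s_{\min}(X)\le\sqrt n\,e^{-T/2}\le e^{-T/3}$ for large $N$. Apply Proposition A.4 to $X$ itself, with $L=N$ and with $T/3$ in place of $T$. Since $\|X\|\le\sqrt{np}\,\max_{Q-P}|u_t|$, the norm condition fails with probability at most $CN^de^{-cT^2N^{2d}}$. Hence
$$
\mathbb EF_N(e^{-T})\le\mathbb P\big(\lambda_{\min}(\widehat\Sigma)\le e^{-T}\big)\le e^{-cTN^d}.\qquad\square
$$

### A.5 Proof of the lower bound (2) and of Theorem 3.2

The input is now iid. For $T_0\le T\le c_1N/16$, let $D$ be the largest even integer not exceeding $c_1N/(2T)$. Then $2T\le c_1L\le4T$. In particular, $J\le CT$ and $\eta\le e^{-2T}$.

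Choose a lattice point $t_0$ with $t_0+[-\delta N,\delta N]^d\subset NA$. Let $v_\theta$ be the unit vector whose unitary Fourier transform is $\kappa(\xi-\theta)e^{-2\pi i\xi\cdot t_0/M}$. It is supported in $P$, and
$$
v_\theta^*\widehat\Sigma v_\theta\le C\|\mathcal Cv_\theta\|^2=C\sum_\xi|g(\xi)|^2\kappa(\xi-\theta)^2.\tag{11}
$$
The vectors $v_\theta$ are modulations of $v_0$. So by (4),
$$
\sum_\theta v_\theta v_\theta^*=M^d\operatorname{diag}(|v_0|^2)\preceq J^{2d}I.\tag{12}
$$

Let $\Theta$ consist of the frequencies in $J\mathbb Z^d/M\mathbb Z^d$ whose first coordinate lies in $\{J,2J,\dots,(D/2-1)J\}$. Then $|\Theta|\ge D^d/4$. The cubes $\theta+[-h,h]^d$, for $\theta\in\Theta$, and their negatives are pairwise disjoint.

Let $E_\theta$ be the event that $|g|^2\le e^{-2T}$ throughout $\theta+[-h,h]^d$. On these cubes, the variables $|g(\xi)|^2$ are iid standard exponential. Hence the events $E_\theta$, $\theta\in\Theta$, are independent, and
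$$
\mathbb P(E_\theta)\ge(e^{-2T}/2)^{J^d}\ge e^{-CT^{d+1}}.\tag{13}
$$

**Proof of (2).** Conditionally on $E_\theta$, the sum in (11) has mean at most $e^{-2T}+\eta\le2e^{-2T}$. Let $f(x)=(1-e^Tx)_+$. For $T_0$ large, it follows that $\mathbb Ef(v_\theta^*\widehat\Sigma v_\theta)\ge\mathbb P(E_\theta)/2$. By (12) and the convexity of $f$,
$$
pF_N(e^{-T})\ge\operatorname{tr}f(\widehat\Sigma)\ge J^{-2d}\sum_{\theta\in\Theta}f(v_\theta^*\widehat\Sigma v_\theta).
$$
Take expectations, and use (13) and $|\Theta|/p\ge cT^{-d}$. $\square$

**Proof of Theorem 3.2.** By (1), for $T_0\le T\le N$,
$$
\mathbb P(\lambda_{\min}(\widehat\Sigma)\le e^{-T})\le p\,e^{-cT^{d+1}}.
$$
This tends to zero when $T$ is a large multiple of $(\log N)^{1/(d+1)}$.

For the other direction, let $T$ be a small multiple of $(\log N)^{1/(d+1)}$, so that the bound in (13) is at least $N^{-1/2}$. Since $|\Theta|\ge c(N/T)^d$, some $E_\theta$ occurs with probability tending to one. Also $\max|g|^2\le\log^2N$ with probability tending to one. On both events, (11) gives
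$$
\lambda_{\min}(\widehat\Sigma)\le Ce^{-2T}(1+\log^2N)\le e^{-T}
$$
for large $N$. $\square$

### A.6 Proof of Theorem 4.1

**Existence of the limit.** With $j_{k+1}=j_1$,
$$
\operatorname{tr}(X^\top X)^k=\sum_{j_1,\dots,j_k\in P}\ \sum_{q_1,\dots,q_k\in Q}\ \prod_{i=1}^ku_{q_i-j_i}\,u_{q_i-j_{i+1}}.
$$
By Wick's formula, the expectation is a sum over pairings of the $2k$ factors. Each pairing counts the index tuples that satisfy $k$ linear equations.

The $2k$ differences $q_i-j_i$ and $q_i-j_{i+1}$ correspond to the edges of a cycle, so they satisfy exactly one linear relation. The $k$ equations therefore have rank at least $k-1$. Their solutions form a rational subspace of dimension at most $d(k+1)$.

This subspace contains the common translations of all indices. So each index, viewed as a linear map on the subspace, is onto $\mathbb R^d$. The constraints that the scaled indices lie in $A$ or $B$ thus define a bounded subset with null boundary. Consequently, each count divided by $N^{d(k+1)}$ converges, either as a Riemann sum or to zero. This shows that all moments of $\mathbb EF_N$ converge.

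Embedding $X$ in a cyclic convolution, as in Section A.3, bounds the $k$th moment by $C^k\max_\xi\mathbb E|g(\xi)|^{2k}\le(2C)^kk!$. Hence the limiting moments determine a unique distribution $F$, and $\mathbb EF_N\to F$ weakly.

**Proof of (a).** Fix $k\ge1$. By (1),
$$
\mathbb E\int x^{-k}dF_N\le e^{kT_0}+k\int_{T_0}^\infty\exp\left(kT-cT\min(T,N)^d\right)dT.
$$
This is bounded uniformly over $N\ge N_0$ with $cN^d\ge k+1$. By weak convergence, $F$ has finite negative moments of all orders.

Now $R_N=\sigma^2(p/n)\int x^{-1}dF_N$. Replacing $x^{-1}$ by $\min(x^{-1},H)$ changes the integral by at most $H^{-1}\int x^{-2}dF_N$. This is $O(1/H)$ in $L^1$, uniformly in large $N$.

The truncated integral is the average of a bounded Lipschitz function of the singular values of $X/\sqrt n$. Each $u_t$ appears at most $p$ times in $X$. By Mirsky's inequality, the truncated integral is a Lipschitz function of $u$ with constant $O_H(n^{-1/2})$. Its variance tends to zero by the Gaussian Poincaré inequality, and its mean tends to $\int\min(x^{-1},H)\,dF$. Letting $H\to\infty$ proves (a).

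**Proof of (b).** If $|A|>|B|$, then $\operatorname{rank}X\le n$, so $F$ has an atom at zero and $R_N=\infty$ for large $N$. Suppose $|A|=|B|$.

Write $X=\sum_tu_tV_t$, where $(V_t)_{qj}=1\{q-j=t\}$. Then
$$
\sum_tV_tV_t^\top=pI_n,\qquad\sum_tV_t^\top V_t=nI_p.
$$
For $\lambda>0$, put $G=(X^\top X+n\lambda I)^{-1}$, $W=XG$ and $\Pi=I-XGX^\top$. Note that $0\preceq\Pi\preceq I$. Gaussian integration by parts gives
$$
\mathbb E\operatorname{tr}(X^\top XG)=\mathbb E\sum_t\operatorname{tr}(V_t^\top\Pi V_tG)-\mathbb E\sum_t\operatorname{tr}(V_t^\top WV_t^\top W).
$$
The last sum equals $\sum_s\big(\sum_{q+j=s}W_{qj}\big)^2$, which is nonnegative.

Fix $x_0>0$, and split $G=G_1+G_2$, where $G_2$ corresponds to the eigenvalues of $\widehat\Sigma$ in $[0,x_0]$. Since $\|G_1\|\le1/(nx_0)$,
$$
\mathbb E\operatorname{tr}(X^\top XG)\le\frac p{nx_0}\,\mathbb E\operatorname{tr}\Pi+n\,\mathbb E\operatorname{tr}G_2.
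$$
Also $\operatorname{tr}\Pi=n-\operatorname{tr}(X^\top XG)$. Divide by $p$ and let $N\to\infty$. Using $p/n\to1$ and the upper semicontinuity of $1_{[0,x_0]}$, we get
$$
\int\frac x{x+\lambda}dF\le\frac1{x_0}\int\frac\lambda{x+\lambda}dF+\int_{[0,x_0]}\frac{dF}{x+\lambda}.
$$
If $\int x^{-1}dF$ were finite, letting $\lambda\to0$ would give $1\le\int_{[0,x_0]}x^{-1}dF$ for every $x_0>0$. This is impossible as $x_0\to0$. Hence $\int x^{-1}dF=\infty$, and weak convergence implies $\mathbb ER_N\to\infty$. $\square$

### A.7 Proof of Corollary 4.2

The map $S\mapsto\operatorname{tr}S^{-1}$ is convex and decreasing on positive definite matrices. Since $\mathbb EX^\top X=nI$, Jensen's inequality gives the lower bound.

For the upper bound, let $b_0=\lfloor(1+\nu)a\rfloor$. The set $Q$ contains $k=\lfloor b/b_0\rfloor^d\ge cn/p$ disjoint cubes of side $b_0$. Let $X_1,\dots,X_k$ be the corresponding blocks of rows of $X$.

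By Theorem 4.1(a), with $A=(0,1]^d$, $B=(0,1+\nu]^d$ and $N=a$, each block satisfies $\mathbb E\operatorname{tr}(X_i^\top X_i)^{-1}\le C$ for $a\ge a_0$. Monotonicity and convexity give
$$
\operatorname{tr}(X^\top X)^{-1}\le\operatorname{tr}\Big(\sum_iX_i^\top X_i\Big)^{-1}\le\frac1{k^2}\sum_i\operatorname{tr}(X_i^\top X_i)^{-1}.
$$
The expectation of the right side is at most $C/k\le C'p/n$. $\square$
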